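# A short proof of the Barbieri–Clarke theorems on coin billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbieri and Clarke proved three theorems about Bialy's coin billiard. Thin or nearly circular coins have KAM curves. Tall noncircular coins have no invariant curves near the boundary of the phase space. Only the circular coin has a phase space filled by invariant curves. We give short proofs of all three, in slightly stronger form. The last two follow in a few lines from one comparison between the forward and backward steps along an invariant curve.

## 1. Introduction

Let $\Gamma$ be a bounded convex plane domain whose boundary is $C^3$ and has positive curvature $\kappa=1/\rho$. This is the sense of "strictly convex" in [BC], where $\rho$ and its derivatives are used throughout. Scale the boundary to have length $2\pi$, and let $s\in\mathbb T=\mathbb R/2\pi\mathbb Z$ be arclength.

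Write the billiard map of $\mathbb A=\mathbb T\times(0,\pi)$ as $(s,\theta)\mapsto(s+h,\theta_1)$, with $0<h<2\pi$. The *coin map* of height $\ell>0$, introduced by Bialy [B], is
$$T(s,\theta)=(s+h+\ell\cot\theta_1,\ \theta_1).$$
It is a diffeomorphism that preserves the area form $\sin\theta\,ds\wedge d\theta$ and each end of $\mathbb A$. An *invariant curve* means a noncontractible Jordan curve $C$ with $T(C)=C$. It is not assumed to be a graph.

### Known results

Barbieri and Clarke [BC] proved the following. I know of no other proofs.

* **(A)** For analytic boundaries, invariant curves with Diophantine rotation numbers fill a set of positive measure in each of these strips:
  * (a) $\ell/b_0\le\theta\le\ell/a_0$, for fixed $b_0>a_0>0$ and small $\ell$;
  * (b) $|\theta-\varepsilon|\le c_1\varepsilon^2$, for fixed $\ell,c_1>0$ and small $\varepsilon>0$, where $\Gamma=\Gamma_\varepsilon$ is an analytic family and $\Gamma_0$ is a disc.
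* **(B)** If $\partial\Gamma$ is $C^5$ and noncircular, and $\ell>\ell_0:=-3/\min\rho''$, then some neighbourhood of $\partial\mathbb A$ meets no invariant curve.
* **(C)** If $\partial\Gamma$ is $C^5$ and the invariant curves cover $\mathbb A$, then $\Gamma$ is a disc.

### Results proved here

We use the coordinate $y$ and the function $f$ given by
$$y=\ell\cot\theta\in\mathbb R,\qquad f(s)=\tfrac23\ell\rho'(s).$$
Call a strip a *KAM strip* if it contains invariant curves with Diophantine rotation numbers whose union has positive measure.

**Theorem A.** *Fix $w>0$. The strip $Y\le y\le Y+w$ is a KAM strip in each of the following cases, for suitable positive constants $\ell_1,\varepsilon_1,Y_1$.*

* *(a) $\partial\Gamma$ is analytic, $\ell<\ell_1(\Gamma,w)$ and $Y\ge w$.*
* *(b) $\Gamma=\Gamma_\varepsilon$ belongs to an analytic family with $\Gamma_0$ a disc, $|\varepsilon|<\varepsilon_1$ and $Y\ge Y_1$. Here $\varepsilon_1,Y_1$ depend only on the family, $\ell$ and $w$.*

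In the coordinate $y$, the strip in (A)(a) tends to $[a_0,b_0]$. The strip in (A)(b) moves to $+\infty$ and its width tends to $2c_1\ell$. So Theorem A contains (A).

**Theorem B.** *If the function $3s+\ell\rho'(s)$ fails to be nondecreasing on $\mathbb R$, then some neighbourhood of $\partial\mathbb A$ meets no invariant curve.*

For a noncircular boundary the hypothesis holds for all large $\ell$. If the boundary is $C^4$, it says exactly that $\ell>\ell_0$.

**Theorem C.** *Let $\ell>0$, and let $Q$ be a compact subset of*
$$\Omega=\{(s,\eta)\in\mathbb T\times\mathbb R:\ \eta<0<\eta+f(s)\}.$$
*For all large integers $m$, the set $Q_m=\{(s,y):(s,y-2\pi m)\in Q\}$ meets no invariant curve. In particular, if the invariant curves cover a neighbourhood of $\{\theta=0\}$, then $\Gamma$ is a disc.*

### What is new

The main simplification concerns (B) and (C). The proofs in [BC, §§5–7] first construct a sequence of "vertically mapped graphs", estimate their slopes and spacings, and trap invariant curves between them. Then (B) uses either an expansion of a generating function or Lipschitz estimates for invariant curves. The proof of (C) uses those Lipschitz estimates.

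None of these steps is needed here. We compute one uniform limit and check the sign of the twist (Lemma 1). A crossing argument bounds the height of an invariant curve (Lemma 2), so Birkhoff's graph theorem applies. Theorems B and C then follow because the induced circle map and its inverse are both increasing.

Theorem A rests on Moser's theorem, as in [BC], with one coordinate replacing their two rescalings.

The argument also gives more:

* Theorems B and C need a $C^3$ boundary instead of $C^5$.
* Letting $Y\to\infty$ in Theorem A shows that, for each fixed coin covered by it, KAM curves accumulate on the boundary.
* The arguments in [BC] treat invariant curves as graphs, although $T$ need not be a twist map on all of $\mathbb A$. Lemma 2 justifies this for every curve that comes near the boundary.

Several ideas are borrowed. The expansion in Lemma 1 goes back to Lazutkin [La]. Adding a circle map to its inverse is the classical device of Herman [H] and Mather [Ma] for standard maps. Theorem C develops the observation in [BC] that a point moved vertically cannot lie on an invariant graph. No result of [BC] is used.

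Sections 2–5 prove the three theorems. Section 6 recovers the supplementary statements that accompany them in [BC].

## 2. The map in the coordinates $(s,y)$

Put $b=\cot\theta_1-\cot\theta$. The lift of the coin map to the plane, also denoted by $T(s,y)=(\bar s,\bar y)$, is
$$\bar y=y+\ell b,\qquad \bar s=s+\bar y+h. \tag{1}$$

**Lemma 1.** *As $y\to+\infty$, uniformly in $s$,*
$$h\to0,\qquad \ell b\to f(s),\qquad \partial\bar s/\partial y\to1 .$$

*Proof.* The conditions $y\to+\infty$, $\theta\to0$ and $h\to0$ are equivalent. Let $e^{i\psi(s)}$ be the unit tangent to $\partial\Gamma$, so that $\psi'=\kappa$. The chord from $s$ to $s+h$ gives
$$\theta=\arg\int_0^1e^{i(\psi(s+ht)-\psi(s))}\,dt,\qquad \theta+\theta_1=\psi(s+h)-\psi(s). \tag{2}$$
The first expression equals $\int_0^1(\psi(s+ht)-\psi(s))\,dt+O(h^3)$. Taylor's formula therefore gives
$$\theta=\tfrac12\kappa h+\tfrac16\kappa'h^2+o(h^2),\qquad \theta_1=\tfrac12\kappa h+\tfrac13\kappa'h^2+o(h^2).$$
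Hence
$$b=\frac{\sin(\theta-\theta_1)/h^2}{(\sin\theta/h)(\sin\theta_1/h)}\ \longrightarrow\ -\frac{2\kappa'}{3\kappa^2}=\frac23\rho'. \tag{3}$$

Now fix $s$ and vary $h$. If $d$ is the length of the chord, then $\partial_h\theta=\sin\theta_1/d\to\kappa/2$. By (2), also $\partial_h\theta_1=\kappa(s+h)-\partial_h\theta\to\kappa/2$. Thus
$$\frac{\partial\bar s}{\partial y}=\frac{\ell\,\partial_h\theta_1/\sin^2\theta_1-1}{\ell\,\partial_h\theta/\sin^2\theta}\ \longrightarrow\ 1 .\qquad\blacksquare$$

The change $(s,y)\mapsto(-s,-y)$ conjugates $T$, on the cylinder, to the coin map of the mirror image of $\Gamma$. So $b$ is bounded near both ends, and hence everywhere. With $K=2\pi+\ell\sup|b|$, we have on the whole plane
$$|\bar s-s-y|\le K,\qquad |\bar y-y|\le K. \tag{4}$$

## 3. Curves that come near the boundary are graphs

We identify an invariant curve $C$ with its lift to the plane. Let $D_+$ and $D_-$ be the upper and lower components of its complement. Each is invariant under $T$ and under translation by $(2\pi,0)$.

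**Lemma 2.** *Every invariant curve satisfies $\max_Cy-\min_Cy\le2K+6\pi$.*

*Proof.* Choose a lowest point $(s_-,y_-)$ and a highest point $(s_+,y_+)$ of $C$, joined by an arc $A\subset C$ shorter than one period of $C$. Extend $A$ to a path $\Lambda$ by the vertical ray going down from $(s_-,y_-)$ and the vertical ray going up from $(s_+,y_+)$. These open rays lie in $D_-$ and $D_+$ respectively.

Let $k$ be an integer with
$$y_-+K<2\pi k<y_+-K,$$
and put $\Lambda_k=\Lambda+(2\pi k,0)$. By (4), the lower tail of $T\Lambda$ lies strictly to the left of the lower tail of $\Lambda_k$. Its upper tail lies strictly to the right of the upper tail of $\Lambda_k$. So $T\Lambda$ meets $\Lambda_k$, but not in $D_-$ or $D_+$. Therefore $TA$ meets $A+(2\pi k,0)$.

Both $A$ and $TA$ are arcs of $C$ shorter than one period, so this happens for at most two values of $k$. Thus $(y_-+K,\,y_+-K)$ contains at most two multiples of $2\pi$, and its length is at most $6\pi$. $\blacksquare$

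By Lemma 1 there is a half-plane $y>Y_0$ on which
$$\partial_y(s\circ T)>0\quad\text{and}\quad\partial_y(s\circ T^{-1})<0. \tag{5}$$
The second inequality follows by inverting $DT$, whose determinant is positive.

**Birkhoff's graph theorem** (see [H, Ch. I]). *Under the twist condition (5), every invariant curve contained in $y>Y_0+K$ is the graph of a continuous function of $s$.*

This classical theorem is usually stated for area-preserving maps that twist everywhere. For completeness, the appendix proves the form stated here.

## 4. Proofs of Theorems B and C

Suppose that $C_n$ are invariant curves with $\max_{C_n}y\to+\infty$. By Lemma 2, also $\min_{C_n}y\to+\infty$. So for large $n$, $C_n$ is a graph $y=g_n(s)$.

Let $\phi_n(s)$ be the first coordinate of $T(s,g_n(s))$. Then $\phi_n$ is a homeomorphism of $\mathbb R$ commuting with $s\mapsto s+2\pi$, so **both $\phi_n$ and $\phi_n^{-1}$ are increasing**. Apply (1) and Lemma 1 at the point $(s,g_n(s))$ and at its preimage. Uniformly in $s$, we get
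$$\begin{aligned}\phi_n(s)-s&=g_n(s)+f(s)+o(1),\\ s-\phi_n^{-1}(s)&=g_n(s)+o(1).\end{aligned} \tag{6}$$

**Proof of Theorem B.** If invariant curves come arbitrarily close to $\theta=0$, such a sequence $C_n$ exists. Subtracting the equations in (6) gives
$$\phi_n(s)+\phi_n^{-1}(s)\ \longrightarrow\ 2s+f(s)=\tfrac23\bigl(3s+\ell\rho'(s)\bigr).$$
A limit of increasing functions is nondecreasing, contrary to the hypothesis. The hypothesis is unchanged when $\rho(s)$ is replaced by $\rho(-s)$, so the mirror symmetry handles $\theta=\pi$. $\blacksquare$

**Proof of Theorem C.** Suppose the first assertion fails. Then there are invariant curves $C_n$ through points $(s_n,\eta_n+2\pi m_n)$, with $(s_n,\eta_n)\in Q$ and $m_n\to\infty$. By compactness, $\eta_n\le-c$ and $\eta_n+f(s_n)\ge c$ for some $c>0$. For large $n$, (6) gives
$$\phi_n(s_n)>s_n+2\pi m_n\qquad\text{and}\qquad s_n<\phi_n^{-1}(s_n)+2\pi m_n .$$
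Applying the increasing map $\phi_n$ to the second inequality contradicts the first.

If $\Gamma$ is not a disc, then $\rho'>0$ somewhere, so $\Omega\ne\varnothing$. Taking $Q$ to be a point proves the second assertion. $\blacksquare$

## 5. Proof of Theorem A

We use the same KAM theorem as [BC]. See [SM, §§32–34], and [P] for the measure of the union of the curves.

**Moser's twist theorem.** *Given $w,r>0$, there is $\sigma>0$ with the following property. Let*
$$(s,y)\mapsto(s+y+u,\ y+v)$$
*be a real-analytic map defined on $\mathbb T\times[Y,Y+w]$ such that every noncontractible Jordan curve meets its image. Suppose $u,v$ extend holomorphically to the complex $r$-neighbourhood of the strip and satisfy $|u|+|v|<\sigma$ there. Then the strip is a KAM strip.*

The constant $\sigma$ is independent of $Y$. Indeed, only $Y$ modulo $2\pi$ matters, and modulo $2\pi$ every strip of width $w$ contains one of finitely many fixed strips of width $w/2$.

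The coin map has the intersection property, because it preserves a finite area and each end of the cylinder. By (1), it has the required form with
$$u=h+\ell b,\qquad v=\ell b.$$

Formulas (2) and (3) show that $\theta$ and $b$ are analytic in $(s,h)$ across $h=0$, where $\partial_h\theta=\kappa/2\ne0$. So $h$ and $b$ are holomorphic functions of $(s,\theta)$ on a complex neighbourhood of $\mathbb T\times\{0\}$. They do not depend on $\ell$, and
$$h(s,0)=0,\qquad b(s,0)=\tfrac23\rho'(s).$$
In case (b) they are jointly holomorphic in $(s,\theta,\varepsilon)$, and $b$ vanishes at $\theta=\varepsilon=0$.

Fix a small $r\le w/2$. If $Y\ge w$ and $\ell/Y$ is small, then $\theta=\arctan(\ell/y)=O(\ell/Y)$ on the complex $r$-neighbourhood of the strip. On that neighbourhood,
$$|u|+|v|=O(\ell)\ \text{ in case (a)},\qquad |u|+|v|=O(|\varepsilon|+1/Y)\ \text{ in case (b)}.$$
Moser's theorem applies in both cases. $\blacksquare$

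## 6. Supplementary statements

The detailed versions of (B) and (C) in [BC, §§6–7] contain three further assertions. They are not needed above, but they follow quickly. Here $\partial\Gamma$ is $C^5$ and noncircular.

**Area of the gaps.** Let $M=\max\rho'$, and let $J$ be the longest arc on which $\rho'\ge M/2$. The rectangle $Q=J\times[-\ell M/4,-\ell M/12]$ lies in $\Omega$. Since $|d\theta|=\ell\,|dy|/(\ell^2+y^2)$, the Lebesgue measure of $Q_m$ in $\mathbb A$ is asymptotic to
$$\frac{\ell^2M|J|}{6\,(2\pi m)^2}.$$
The lower bound in [BC] has the same asymptotic form with $8(3+2\ell\max\rho'')$ in place of $6$. So the interiors of the $Q_m$ are open discs that meet no invariant curve and exceed that bound for large $m$.

**Boundaries of the gaps.** For integrable $T$, [BC] shows that the $m$-th gap is bounded by arcs of invariant graphs of rotation number $m$. Integrability is used only to exclude Birkhoff zones of instability. So assume that every noncontractible open annulus meets an invariant curve, and let $m$ be large.

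The invariant graphs in a compact twist strip form a compact family, closed under maximum and minimum [H]. Hence there is a highest graph $g_-$ passing below the rectangle $Q_m$ and a lowest graph $g_+$ passing above it. The set $\{g_-<y<g_+\}$ meets no invariant curve, so the two graphs intersect and have the same rotation number. By (6) at a point of $J$, this number is at most $m$ for $g_-$ and at least $m$ for $g_+$. The component of $\{g_-<y<g_+\}$ containing $Q_m$ is the required gap.

**Size of the neighbourhood in (B).** The curve-free region in [BC] is $\theta<\delta$ with $\delta\ll\ell-\ell_0$. For $\ell_0<\ell\le L$, we show that one can take $\delta=c(\ell-\ell_0)$ with $c=c(\Gamma,L)>0$.

By (2) and (3), $h$ and $b$ are $C^2$ in $(s,\theta)$ up to $\theta=0$. So
$$DT=\begin{pmatrix}1+f'&1\\ f'&1\end{pmatrix}+O(\theta).$$
By Section 3, an invariant curve that meets $\theta<\delta$, with $\delta$ small, is a graph on which $\theta=O(\delta)$. Let $q$ be the slope of one of its chords in the $(s,y)$-plane, and let $a$ be the mean of $f'$ over the corresponding interval. Integrate $DT^{\pm1}$ along the chord. Since the circle map and its inverse are increasing, both $1+a+q$ and $1-q$ exceed $-O(\delta)(1+|q|)$.

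Thus $q$ is bounded, and adding gives $2+a\ge-O(\delta)$. Shrinking the interval to a minimum point of $f'$ gives $2(\ell-\ell_0)/\ell_0\le O(\delta)$. This is impossible if $c$ is small.

## Appendix. Birkhoff's theorem with twist on a half-plane

The proof uses an angle function on pairs of points, in the spirit of Le Calvez [LC]. Identify the plane with $\mathbb C$. Let $C$ be an invariant curve in $\Sigma=\{y>Y_0+K\}$.

**The angle.** The space $X=D_+\times D_-$ is simply connected, so $z-\zeta$ has a continuous argument $\alpha(z,\zeta)$ on it. The pairs with $z$ higher than all of $C$, or $\zeta$ lower than all of $C$, form a connected set. Normalise $\alpha$ to lie in $(0,\pi)$ on that set. Put
$$E=\{(z,\zeta)\in X:\ \alpha(z,\zeta)\le-\pi/2\}.$$

By Schoenflies' theorem, the region of the cylinder between $C$ and a higher horizontal circle is a compact annulus. So there is $N$ such that each $z\in D_+$ can be moved above all of $C$ along a path in $D_+$ of diameter at most $N$. It follows that
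$$|\alpha|<\pi/2\ \text{ if }\operatorname{Re}(z-\zeta)>N,\qquad |\alpha-\pi|<\pi/2\ \text{ if }\operatorname{Re}(z-\zeta)<-N.$$
Thus both heights and the horizontal separation are bounded on $E$. Modulo simultaneous translation by $2\pi$, the set $E$ therefore has finite measure for the product of the invariant areas.

**Pairs turn clockwise through the vertical.** For distinct $z,\zeta\in\Sigma$, write $z-\zeta=(d,e)$ and $Tz-T\zeta=(d',e')$. By (5), $d=0$ implies $d'e>0$, and $d'=0$ implies $de'<0$. So the following path avoids the origin:
$$(d,e)\ \xrightarrow{\ \text{vertical}\ }\ (d,d')\ \xrightarrow{\ \text{clockwise quarter turn}\ }\ (d',-d)\ \xrightarrow{\ \text{vertical}\ }\ (d',e').$$
Let $\Delta(z,\zeta)$ be the change of argument along it, a continuous function of $(z,\zeta)$. Each vertical leg stays on the vertical axis or on one side of it. Hence, for any argument $\beta$ of $z-\zeta$,
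$$\beta\le-\pi/2\quad\Longrightarrow\quad\beta+\Delta(z,\zeta)<-\pi/2. \tag{7}$$

On the connected set $X\cap\Sigma^2$ we have
$$\alpha(Tz,T\zeta)=\alpha(z,\zeta)+\Delta(z,\zeta). \tag{8}$$
Indeed, the two sides differ by a constant multiple of $2\pi$. Translating $z$ far to the right makes $d,d'>N$. The path then stays in the right half-plane, so the constant is zero.

**The set $E$ is empty.** By (7) and (8), the closed subset $E_1=(T\times T)(E)$ of $X$ lies in $\{\alpha<-\pi/2\}\subset E$. If $E\ne\varnothing$, connectedness of $X$ gives a pair with $\alpha=-\pi/2$. A neighbourhood of this pair misses $E_1$ and meets $E$ in a set of positive measure. This is impossible, since $E_1\subset E$ and the two sets have the same finite measure modulo translation.

Thus $\alpha>-\pi/2$ on $X$. Reflecting $s\mapsto-s$ and replacing $T$ by $T^{-1}$ gives, by the same argument, $\alpha<3\pi/2$.

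**Conclusion.** Suppose that $p\in C$ lies vertically below $q\in C$. Choose $z_n\to p$ in $D_+$ and $\zeta_n\to q$ in $D_-$. Along a subsequence, $\alpha(z_n,\zeta_n)$ tends to $-\pi/2$ or to $3\pi/2$. By the symmetry just used, we may assume the former. Then (7) and (8) give
$$\alpha(Tz_n,T\zeta_n)\ \longrightarrow\ -\pi/2+\Delta(p,q)<-\pi/2,$$
contradicting $E=\varnothing$. So $C$ meets each vertical line exactly once. Being compact in the cylinder, it is the graph of a continuous function. $\blacksquare$
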